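\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{newthe}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\def\QQ{\mathbb{Q}}\def\RR{\mathbb{R}}\def\CC{\mathbb{C}}\def\ZZ{\mathbb{Z}}
\def\Sym{\mathrm{Sym}}\def\eps{\varepsilon}\def\one{\mathbf{1}}
\DeclareMathOperator{\rk}{rank}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pol}{pol}\DeclareMathOperator{\sech}{sech}

\begin{document}
\title{The Optimal Irrationality Degree of Minimal Flat $n$-tori in Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
If a flat $n$-torus admits a minimal isometric immersion into a sphere, then its Gram matrix is defined, up to scale, over a number field. L\"u, Wang and Xie bounded the degree of this field by $(n-1)^{\lfloor (n-1)(n+2)/4\rfloor}$ and left open whether this is sharp for $n\geq4$. We determine the largest possible degree $D(n)$ for every $n$, by a formula in Schubert's characteristic numbers of quadrics. It equals $1,4,17,161,2358$ for $n=2,\dots,6$, it grows like $(\pi/2)^{n^2/2+O(n)}$, and it is attained by embedded tori. We also lower the target dimension for rational flat $n$-tori from $n^2+n-1$ to $2n+5$, which is optimal up to an additive constant.
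\end{abstract}

\noindent{\bf MSC(2020): 53C42, 14N10, 12E25, 11E12}

\section{Introduction}
Whether a flat torus can be immersed minimally and isometrically into a round sphere is an arithmetic question. For $T^n=\RR^n/\Lambda_n$, let $K$ be the field generated over $\QQ$ by the ratios of the entries of a Gram matrix of $\Lambda_n$. The torus is called \emph{rational} if $K=\QQ$. We call $T^n$ \emph{minimal} if, after a dilation, it admits a minimal isometric immersion into some sphere. By Bryant \cite{Bryant}, a flat $2$-torus is minimal exactly when it is rational.

Building on their variational characterization in \cite{LWX1}, L\"u, Wang and Xie \cite{LWX} treated all dimensions. They proved that rational tori are minimal, that the target can always be taken to be $\mathbb S^{n^2+n-1}$, and that every minimal flat $n$-torus satisfies
\begin{equation}\label{eq-old}
[K:\QQ]\leq (n-1)^{\lfloor (n-1)(n+2)/4\rfloor}.
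\end{equation}
Their examples show that \eqref{eq-old} is sharp for $n=3$. They left the case $n\geq4$ open.

In this paper we find the optimal bound in every dimension. Put $N=n(n+1)/2$. For $n\geq1$ and $1\leq k\leq N$, let $\phi(n,k)$ be the number of smooth quadrics in $\CC\mathbb P^{n-1}$ through $N-k$ general points and tangent to $k-1$ general hyperplanes. Set $\phi(n,k)=0$ for all other pairs. A closed formula for these numbers is recalled in \eqref{eq-phi}.

\begin{newthe}\label{thm-1}
For $n\geq2$, the largest value of $[K:\QQ]$ among minimal flat $n$-tori is
$$D(n)=\max_{n\leq k\leq N}\ \sum_{r=0}^{k}(-1)^r\binom kr\phi(n-r,k).$$
It is attained by a minimally and isometrically embedded torus. The minimal tori attaining it are dense in the moduli space of flat $n$-tori.
\end{newthe}

The bound \eqref{eq-old} is not sharp for any $n\geq4$ (Remark~\ref{rem-table}). The first values are as follows.
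$$\begin{array}{c|ccccc}
n&2&3&4&5&6\\\hline
\text{bound \eqref{eq-old}}&1&4&81&16384&9765625\\
D(n)&1&4&17&161&2358
\end{array}$$
The logarithm of \eqref{eq-old} is asymptotic to $\frac14n^2\log n$. The true order is $n^2$.

\begin{newthe}\label{thm-2}
As $n\to\infty$, we have $D(n)=(\pi/2)^{n^2/2+O(n)}$.
\end{newthe}

The Gram matrix of a minimal torus is a critical point of the determinant under linear constraints. For generic constraints, Sturmfels and Uhler \cite{SU} identified the number of critical points, the maximum likelihood degree, with $\phi(n,k)$. It was computed in \cite{MMMSV} using \cite{BR}. The constraints coming from a torus have rank one, and for special constraints the count can drop; see \cite{AGKMS,JKW}. Our main step is to compute this drop exactly: making one constraint of rank one takes a finite difference in $n$. Hilbert's irreducibility theorem then shows that the resulting count is the degree of an actual torus.

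We also improve the existence theorem for rational tori.

\begin{newthe}\label{thm-3}
Up to a dilation, every rational flat $n$-torus admits a homogeneous minimal isometric immersion into $\mathbb S^{2n+5}$, and into $\mathbb S^{2n+3}$ if $n$ is odd.
\end{newthe}

By a classical theorem of Cartan (see \cite{DT}), no flat $n$-manifold immerses isometrically into $\mathbb S^{2n-2}$. So Theorem~\ref{thm-3} is within $6$ of the least target dimension for every rational torus. We do not determine that least dimension exactly, nor the full list of degrees below $D(n)$ that occur when $n\geq4$.

Section~\ref{sec-pre} collects the background, and Section~\ref{sec-rat} proves Theorem~\ref{thm-3}. In Section~\ref{sec-count} we count the critical points for generic constraints of rank one. Theorems~\ref{thm-1} and \ref{thm-2} are proved in Section~\ref{sec-deg}.

\section{Preliminaries}\label{sec-pre}
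\subsection{Flat tori and matrix data}
We follow \cite{LWX1,LWX}, but allow rational vectors.

\begin{defn}
A \emph{matrix data} of $T^n$ is a pair $\{Q,Y\}$, where $Q$ is a positive multiple of a Gram matrix of the dual lattice $\Lambda_n^*$, and $Y=\{Y_1,\dots,Y_p\}\subset\QQ^n$ satisfies
\begin{equation}\label{eq-data}
Y_j^tQY_j=1\quad(1\leq j\leq p),\qquad Q^{-1}=\sum_{j=1}^pc_jY_jY_j^t\quad\text{for some }c_j>0 .
\end{equation}
\end{defn}

Since $Y_1^tQY_1=1$, the field $K$ is generated by the entries of $Q$. Replacing $\{Q,Y\}$ by $\{Q/l^2,lY\}$ for a suitable integer $l$, we may assume $Y\subset\ZZ^n$.

\begin{proposition}[\cite{LWX}, Section 2]\label{prop-data}
A flat torus is minimal if and only if it has a matrix data. A matrix data with $p$ vectors gives a homogeneous minimal isometric immersion into $\mathbb S^{2p-1}$. This immersion factors through an embedding of a flat torus with the same field $K$.
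\end{proposition}
\begin{proof}
Write the torus as $\RR^n/\ZZ^n$ with metric $\frac{4\pi^2}nQ^{-1}$. By Takahashi's theorem \cite{Tak}, an isometric immersion into the unit sphere is minimal exactly when all its Fourier frequencies $Y_j\in\ZZ^n$ satisfy $Y_j^tQY_j=1$. Averaging the induced metric over the torus gives the second condition in \eqref{eq-data}.

Conversely, \eqref{eq-data} implies $\sum c_j=n$, and $u\mapsto(\sqrt{c_j/n}\,e^{2\pi iY_j^tu})_j$ is the required immersion. It embeds $\RR^n/\Gamma^*$, where $\Gamma\subset\ZZ^n$ is the lattice generated by $Y$. A rational change of basis does not change $K$.
\end{proof}

\subsection{Polar degrees and characteristic numbers}
Let $\Sym_n$ be the space of complex symmetric $n\times n$ matrices, with $\langle A,B\rangle=\tr(AB)$. The word ``generic'' refers to the Zariski topology.

For a homogeneous polynomial $f$ on $\CC^k$ of positive degree, consider the system $\nabla\log f(x)=s$ on $\{f\neq0\}$. A solution is \emph{nondegenerate} if the Hessian of $\log f$ is invertible there. For generic $s$ all solutions are nondegenerate. Their number $\pol(f)$ is the degree of the gradient map of $f$ on $\CC\mathbb P^{k-1}$. We set $\pol(0)=0$.

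Dimca and Papadima \cite[Theorem 1]{DP} proved that
$$\pol(f)=(-1)^{k-1}\chi\big(\CC\mathbb P^{k-1}\setminus(\{f=0\}\cup H)\big)$$
for a generic hyperplane $H$. If $k\geq2$ and $z$ is one of the variables, additivity of the Euler characteristic gives
\begin{equation}\label{eq-DP}
\pol(zf)=\pol(f)+\pol(f|_{z=0}).
\end{equation}

For $A=(A_1,\dots,A_k)\in\Sym_n^k$, put $A(x)=\sum x_jA_j$. The \emph{critical system} of $(A,s)$ is $\nabla\log\det A(x)=s$, that is,
\begin{equation}\label{eq-crit}
\langle A_j,Q\rangle=s_j\quad(1\leq j\leq k),\qquad Q=A(x)^{-1}.
\end{equation}
We say that $A$ has \emph{type} $(a,b)$, where $a+b=k$, if $a$ designated entries have the form $A_j=y_jy_j^t$ with $y_j\in\CC^n$ and the other $b$ entries are arbitrary. Let $m(n;a,b)$ be the number of solutions $x$ for generic $A$ of this type and generic $s$. We use two simple facts.
\begin{itemize}
\item[(F1)] The system is preserved by $(A_j,s_j,x_j)\mapsto(\lambda A_j,\lambda s_j,x_j/\lambda)$. So for generic $A$, the system with $s=\one=(1,\dots,1)$ has exactly $m(n;a,b)$ solutions, all nondegenerate.
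\item[(F2)] Nondegenerate solutions persist under perturbation. So for every $A$ of type $(a,b)$ and every $s$, there are at most $m(n;a,b)$ of them.
\end{itemize}

By \cite[Section 2.2]{SU} and \cite[Sections 1 and 3]{MMMSV}, we have $m(n;0,k)=\phi(n,k)$, and
\begin{equation}\label{eq-phi}
\phi(n,k)=\frac1n\sum_I|I|\,\psi_I\,\psi_{I^c}.
\end{equation}
The sum is over the sets $I\subset\{0,\dots,n-1\}$ with $\sum_{i\in I}(i+1)=k$. Here $\psi_\emptyset=1$, $\psi_i=2^i$, and $\psi_{ij}=\sum_{l=i+1}^j\binom{i+j}l$ for $i<j$. In general $\psi_I$ is the Pfaffian of the skew matrix with entries $\psi_{ij}$ ($i<j$ in $I$), bordered by the first row $(\psi_i)_{i\in I}$ when $|I|$ is odd.

The number relevant to tori is
$$\mu(n,k):=m(n;k,0).$$
It vanishes for $k<n$ and for $k>N$.

\section{Minimal isometric immersions of rational flat $n$-tori}\label{sec-rat}
\begin{lemma}\label{lem-star}
Let $Q$ be rational, positive definite, and congruent over $\QQ$ to $\mathrm{diag}(1,\dots,1,a_1,\dots,a_r)$ with $r<n$. Then \eqref{eq-data} has a solution $Y\subset\QQ^n$ with $n+r$ vectors.
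\end{lemma}
\begin{proof}
Let $w_1,\dots,w_{n-r},v_1,\dots,v_r$ be the corresponding rational orthogonal basis, so that
$$Q^{-1}=\sum_l w_lw_l^t+\sum_i v_iv_i^t/a_i .$$
The ellipse $\alpha^2+a_i\beta^2=1$ contains $(1,0)$, so its rational points are dense in it. Choose a rational point $(\alpha_i,\beta_i)$ on it, with $\alpha_i\beta_i\neq0$, such that $\sigma_i=\alpha_i^2/(a_i\beta_i^2)<1/r$.

The two vectors $\alpha_iw_1\pm\beta_iv_i$ have $Q$-length $1$. With weight $1/(2a_i\beta_i^2)$ each, they contribute $\sigma_iw_1w_1^t+v_iv_i^t/a_i$ to the sum in \eqref{eq-data}. To these $2r$ vectors add $w_1$ with weight $1-\sum\sigma_i>0$, and $w_2,\dots,w_{n-r}$ with weight $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-3}]
Scale $Q$ to be rational. For $n\leq2$, a further scaling gives the hypothesis of Lemma~\ref{lem-star} with $r=n-1$.

Let $n\geq3$. By Meyer's theorem, an indefinite rational form in at least five variables has a nontrivial rational zero \cite[Chapter IV]{Serre}. Hence a positive definite rational form in at least four variables represents $1$. By induction, $Q\cong I_{n-3}\oplus Q_3$ over $\QQ$ with $Q_3$ ternary. For $n\geq4$, Lemma~\ref{lem-star} applies with $r=3$.

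If $n$ is odd, apply Meyer's theorem to $Q_3\oplus(-I_2)$. It shows that $Q_3$ represents some $c>0$ which is a sum of two rational squares. Then $I_2\cong cI_2$. Since $n-3$ is even, $Q/c\cong I_{n-2}\oplus Q_2$ with $Q_2$ binary, so we may take $r=2$.

In each case Proposition~\ref{prop-data} gives an immersion into $\mathbb S^{2(n+r)-1}$.
\end{proof}

\section{The critical system for constraints of rank one}\label{sec-count}
This section is devoted to the following formula.

\begin{theorem}\label{thm-count}
For $n\geq1$ and $k\geq2$,
\begin{equation}\label{eq-mu}
\mu(n,k)=\sum_{r=0}^k(-1)^r\binom kr\phi(n-r,k).
\end{equation}
Equivalently,
\begin{equation}\label{eq-inv}
\phi(n,k)=\sum_{r=0}^{n-1}\binom{k+r-1}r\mu(n-r,k).
\end{equation}
\end{theorem}

We will degenerate two different critical systems to the same limit and compare the solutions that escape.

\subsection{A transversality lemma}
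\begin{lemma}\label{lem-trans}
Fix a type and a vector $s\in\CC^k$. A generic $A$ of this type has the following property. Suppose that $0\neq P\in\Sym_n$ satisfies $\langle A_j,P\rangle=s_j$ for all $j$. Let $J$ be the set of designated indices $j$ with $Py_j=0$, let $E=\mathrm{Span}\{y_j\mid j\in J\}$, and let $\Pi:\CC^n\to\CC^n/E$ be the projection. Then the vectors $y_j$ $(j\in J)$ are linearly independent, and so are the linear maps $\Pi A_jP$ $(j\notin J)$.
\end{lemma}
\begin{proof}
Any $n$ or fewer of the generic vectors $y_j$ are independent. Since $P\neq0$, the first claim follows.

Now fix $J$, independent vectors $(y_j)_{j\in J}$, and $r\geq1$. The symmetric matrices of rank $r$ that vanish on $E$ form a manifold $M$, which is an orbit of $GL(\CC^n/E)$. Thus
$$T_PM=\{PX+X^tP\mid XE=0\}.$$
Consider $(\langle A_j,P\rangle)_{j\notin J}$ as a function of $P\in M$ and of the parameters $y_j$ or $A_j$ for $j\notin J$. Restrict it to the open set where $Py_j\neq0$ for all designated $j\notin J$. It is a submersion there, since its $j$-th component has derivative $2Py_j$ in $y_j$, or $P$ in $A_j$, and does not involve the other parameters.

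By Sard's theorem, for almost all parameters the functionals $\langle A_j,\cdot\rangle$ $(j\notin J)$ are independent on $T_PM$ at every $P$ in this open set that solves the equations. We have
$$\langle A_j,PX+X^tP\rangle=2\tr(XA_jP),$$
and $X$ factors through $\Pi$. So the maps $\Pi A_jP$ are independent as well.

There are finitely many choices of $J$ and $r$. Hence the exceptional tuples $A$ form a constructible set of measure zero, which lies in a proper subvariety.
\end{proof}

\subsection{Two degenerations}
Let $n,k\geq2$. Take $(A_1,\dots,A_{k-1})$ generic of type $(a,b)$, where $a+b=k-1$, and take a generic vector $y=y_k$. Let $G\in\Sym_n$ be either $0$ or generic. Denote by $\mathcal S_\eps$ the critical system of
$$(A_1,\dots,A_{k-1},\,yy^t+\eps G),\qquad s=(1,\dots,1,\eps).$$
The system $\mathcal S_0$ does not depend on $G$.

After a linear change of coordinates, $y$ is the last standard basis vector. A bar will denote deletion of the last row and column. Put $x'=(x_1,\dots,x_{k-1})$ and
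$$B(x',z)=\sum_{j<k}x_jA_j+zG,\qquad g(x',z)=\det\overline{B(x',z)}.$$
For $\eps\neq0$ substitute $z=\eps x_k$. Since $\det(B+x_kyy^t)=\det B+x_kg$, the system $\mathcal S_\eps$ becomes
\begin{equation}\label{eq-z}
\nabla_{(x',z)}\log\big(zg+\eps\det B\big)=\one .
\end{equation}
Let $\mathcal S_\infty$ be the system $\nabla\log(zg)=\one$, obtained by setting $\eps=0$ in \eqref{eq-z}.

\begin{lemma}\label{lem-compact}
Every sequence of solutions of $\mathcal S_\eps$ with $0\neq\eps\to0$ has a subsequence along which either $x$ converges to a solution of $\mathcal S_0$, or $(x',z)$ converges to a solution of $\mathcal S_\infty$.
\end{lemma}
\begin{proof}
Let $Q$ be the inverse matrix in \eqref{eq-crit}. It stays away from $0$ because $\langle A_1,Q\rangle=1$. Put $\tau=1$ if $Q$ is bounded, and $\tau=1/\|Q\|$ otherwise. Along a subsequence,
$$P:=\tau Q\to P_0\neq0,\qquad \tau\to\tau_0\in\{0,1\}.$$
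With $\xi_j=x_j/\tau$ and $\zeta=\eps\xi_k$, the equations read
\begin{gather}
\langle A_j,P\rangle=\tau\quad(j<k),\qquad y^tPy=\eps\,(\tau-\langle G,P\rangle),\label{eq-P1}\\
I_n=\sum_{j<k}\xi_jA_jP+\xi_k\,yy^tP+\zeta\,GP.\label{eq-P2}
\end{gather}
Apply Lemma~\ref{lem-trans} to $P_0$, the tuple $(A_1,\dots,A_{k-1},yy^t)$, and $s=(\tau_0,\dots,\tau_0,0)$. This defines $J$, $E$ and $\Pi$. If $\tau_0=1$, then $J\subset\{k\}$ by \eqref{eq-P1}.

We use two observations. First, if a fixed vector is written as a combination of vectors that converge to independent vectors, then the coefficients converge. We denote their limits by $\xi_j^0$ and $\zeta^0$. Second, for $C\in\Sym_n$,
\begin{equation}\label{eq-trace}
\Pi=\Pi CP_0\quad\Longrightarrow\quad\langle C,P_0\rangle=\rk P_0>0 .
\end{equation}
Indeed, the hypothesis forces $\ker P_0=E$. The map $CP_0$ vanishes on $E$ and induces the identity on $\CC^n/E$, so its trace is $n-\dim E$.

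\smallskip\noindent\emph{Case 1: $k\notin J$.}
Composing \eqref{eq-P2} with $\Pi$ removes the terms with $j\in J$:
$$\Pi=\sum_{j<k,\ j\notin J}\xi_j\,\Pi A_jP+\xi_k\,\Pi(yy^t+\eps G)P .$$
By Lemma~\ref{lem-trans} the coefficients converge. Since $y^tP_0y=0$, \eqref{eq-trace} gives
$$\rk P_0=\tau_0\sum_{j<k,\ j\notin J}\xi_j^0 .$$
Hence $\tau_0=1$ and $J=\emptyset$. So $x$ and $Q$ converge, and the limit solves $\mathcal S_0$.

\smallskip\noindent\emph{Case 2: $k\in J$.}
Choose a row vector $\eta$ with $\eta y=1$ and $\eta y_j=0$ for $j\in J\setminus\{k\}$. Apply the linear map $X\mapsto(\Pi X,\eta Xy)$ to \eqref{eq-P2}. Using \eqref{eq-P1}, we get
\begin{equation}\label{eq-pair}
(\Pi,1)=\sum_{j\notin J}\xi_j\,\big(\Pi A_jP,\ \eta A_jPy\big)+\zeta\,\big(\Pi GP,\ \tau-\langle G,P\rangle+\eta GPy\big).
\end{equation}
Since $Py\to0$, the pairs on the right converge to
$$(\Pi A_jP_0,\,0)\quad(j\notin J),\qquad(\Pi GP_0,\,\delta),\qquad\text{where }\delta=\tau_0-\langle G,P_0\rangle .$$
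We claim that these limits are independent.
\begin{itemize}
\item If $\delta\neq0$, this follows from the independence of the $\Pi A_jP_0$.
\item If $\delta=0$ and $G$ is generic, it follows from Lemma~\ref{lem-trans} for the tuple $(A_1,\dots,A_{k-1},yy^t,G)$ and $s=(\tau_0,\dots,\tau_0,0,\tau_0)$.
\item If $G=0$, the first components of \eqref{eq-pair} already show that the $\xi_j$ $(j\notin J)$ converge. Then \eqref{eq-trace} gives $\rk P_0=\tau_0\sum_{j\notin J}\xi_j^0$, so $\delta=\tau_0\neq0$.
\end{itemize}
Thus all coefficients in \eqref{eq-pair} converge. The second components give $\zeta^0\delta=1$. The first components and \eqref{eq-trace} give
$$\rk P_0=\tau_0\sum_{j\notin J}\xi_j^0+\zeta^0\langle G,P_0\rangle=\tau_0\Big(\sum_{j\notin J}\xi_j^0+\zeta^0\Big)-1 .$$
Hence $\tau_0=1$ and $J=\{k\}$. So $(x',z)$ converges, and $z\to\zeta^0\neq0$. At the limit, $\Pi=\Pi BP_0$ says that $\overline B\,\overline{P_0}=I_{n-1}$. Therefore $zg\neq0$ there, and we may pass to the limit in \eqref{eq-z}.
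\end{proof}

\begin{proposition}\label{prop-rec}
For $n\geq2$ and $a+b\geq1$,
$$m(n;a+1,b)=m(n;a,b+1)-m(n-1;a,b+1).$$
\end{proposition}
\begin{proof}
We first check that the solutions of $\mathcal S_0$ are nondegenerate. Consider $\nabla_x\log\det A(x)$, with $A_k=yy^t$, as a function of $x$ and of all the parameters. Take a point where its value is $(1,\dots,1,0)$. For $j<k$, rescaling $(A_j,x_j)$ as in (F1) moves only the $j$-th component, at a nonzero rate. Moving $y$ in a direction $v$ changes the last component $y^tQy$ at the rate
$$2(1-x_k\,y^tQy)\,v^tQy=2v^tQy,$$
which is nonzero for suitable $v$. So the function is a submersion at such points. By Sard's theorem, for generic parameters all solutions of $\mathcal S_0$ are nondegenerate. In particular their number $m_0$ is finite.

The tuple $(\overline{A_1},\dots,\overline{A_{k-1}})$ is generic of type $(a,b)$ in size $n-1$. By the rescaling in (F1), $\mathcal S_\infty$ has exactly $\pol(zg)$ solutions, all nondegenerate. If $G=0$, then $g$ does not involve $z$, and $\pol(zg)=m(n-1;a,b)$. If $G$ is generic, then \eqref{eq-DP} gives
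$$\pol(zg)=m(n-1;a,b+1)+m(n-1;a,b).$$

By the implicit function theorem, each solution of $\mathcal S_0$ or $\mathcal S_\infty$ continues to a locally unique solution of $\mathcal S_\eps$ for small $\eps\neq0$. The two families are distinct, since $z\to0$ only in the first. By Lemma~\ref{lem-compact} there are no other solutions. So $\mathcal S_\eps$ has $m_0+\pol(zg)$ solutions.

On the other hand, $\mathcal S_\eps$ is equivalent to the critical system of $(A_1,\dots,A_{k-1},\eps^{-1}yy^t+G)$ with $s=\one$. For all but finitely many $\eps$, this tuple is generic of type $(a+1,b)$ if $G=0$, and of type $(a,b+1)$ otherwise. Therefore
\begin{align*}
m(n;a+1,b)&=m_0+m(n-1;a,b),\\
m(n;a,b+1)&=m_0+m(n-1;a,b)+m(n-1;a,b+1).
\end{align*}
Subtracting proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-count}]
For $a+b=k\geq2$ we have $m(1;a,b)=0$. Set $m(n;a,b)=0$ for $n\leq0$. Then the recursion of Proposition~\ref{prop-rec} holds for all integers $n$. Applying it $k$ times gives
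$$\sum_n\mu(n,k)X^n=(1-X)^k\sum_n\phi(n,k)X^n,$$
which is equivalent to each of \eqref{eq-mu} and \eqref{eq-inv}.
\end{proof}

\section{The irrationality degree of minimal flat $n$-tori}\label{sec-deg}
\subsection{The optimal bound}
We prove a finer statement, which is sharp for each value of the rank considered in \cite[Section 6.2]{LWX}.

\begin{theorem}\label{thm-rank}
Let $n\geq2$ and $n\leq k\leq N$.
\begin{itemize}
\item[(1)] If $\{Q,Y\}$ is a matrix data with $\rk\{Y_jY_j^t\mid Y_j\in Y\}=k$, then $[K:\QQ]\leq\mu(n,k)$.
\item[(2)] Every real positive definite matrix is a limit of matrices $Q$ that belong to a matrix data with $k$ vectors, of rank $k$ as in (1), and with $[K:\QQ]=\mu(n,k)$.
\end{itemize}
\end{theorem}
\begin{proof}
(1) We may assume that $A_j=Y_jY_j^t$ $(j\leq k)$ are independent. Then $Q^{-1}=A(x)$ for a unique $x\in\RR^k$, and $K=\QQ(x_1,\dots,x_k)$. The point $x$ solves \eqref{eq-crit} with $s=\one$. It is nondegenerate, because the Hessian
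\begin{equation}\label{eq-hess}
v\mapsto-\tr\big(QA(v)QA(v)\big)
\end{equation}
is negative definite on $\RR^k$. The system has rational coefficients, so every automorphism of $\CC$ sends $x$ to a nondegenerate solution. By (F2), $x$ has at most $\mu(n,k)$ conjugates.

(2) Let $Q_0$ be positive definite. There are real vectors $y_j^0$ with independent matrices $y_j^0(y_j^0)^t$ such that $Q_0^{-1}=\sum_{j\leq k}y_j^0(y_j^0)^t$. To see this, take $e_1,\dots,e_n$ and $k-n$ of the vectors $e_i+e_l$ $(i<l)$, and apply a suitable element of $GL(n,\RR)$.

Now regard $y=(y_1,\dots,y_k)$ and $x$ as variables, and put
$$f=\det\sum_jx_jy_jy_j^t=\sum_{|I|=n}\det(y_I)^2\prod_{i\in I}x_i,\qquad s_j=\frac1f\frac{\partial f}{\partial x_j}.$$
By \eqref{eq-hess}, the map $(y,x)\mapsto(y,s)$ is a real local diffeomorphism at $(y^0,\one)$, and all $s_j$ are positive there. In particular this map is dominant. So $F=\QQ(y,x)$ has degree $\mu:=\mu(n,k)$ over $\QQ(y,s)$.

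To normalize the lengths of the $y_j$ over $\QQ$, we need the $s_j$ to be squares. We show that adjoining their square roots does not lower the degree. View $s_j$ as a rational function of one variable $x_i$, and take the degree of the numerator minus that of the denominator. The result is $-1$ if $j=i$. It is $0$ if $j\neq i$, because some $I$ contains both $i$ and $j$. Hence no nonempty product of distinct $s_j$ is a square in $F$.

Put $r_j=\sqrt{s_j}$. By Kummer theory,
$$[F(r):F]=2^k=[\QQ(y,r):\QQ(y,s)],\qquad\text{so}\qquad[F(r):\QQ(y,r)]=\mu .$$
The elements $y,r$ are algebraically independent. Choose a primitive element $w=\sum l_jx_j$ of the last extension, with $l_j\in\ZZ$. Let $R(y,r;W)\in\QQ[y,r,W]$ be its irreducible polynomial, of degree $\mu$ in $W$. Since $[F(r):F]=2^k$, the identity $R(y,r;w)=0$ holds for every choice of signs of the square roots.

By Hilbert's irreducibility theorem, the rational points $(y,r)$ at which $R(y,r;W)$ remains irreducible of degree $\mu$ are dense in the real topology \cite[Chapter 9]{Lang}. Choose such a point close to $(y^0,\sqrt{s(y^0,\one)})$. Let $x$ be the real solution of $s_j(y,x)=r_j^2$ $(1\leq j\leq k)$ close to $\one$, and set
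$$Q=\Big(\sum_jx_jy_jy_j^t\Big)^{-1},\qquad Y_j=y_j/r_j\in\QQ^n,\qquad c_j=x_jr_j^2>0 .$$
Then \eqref{eq-data} holds, the $Y_jY_j^t$ are independent, and $Q$ is close to $Q_0$. The field $K=\QQ(x_1,\dots,x_k)$ contains $w$, which has degree $\mu$. By (1), $[K:\QQ]=\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-1}]
The rank of any matrix data lies between $n$ and $N$. By Proposition~\ref{prop-data} and Theorem~\ref{thm-rank}, the largest degree is $\max_k\mu(n,k)$, and it is attained on a dense set and by an embedded torus. This maximum equals $D(n)$ by Theorem~\ref{thm-count}.
\end{proof}

\begin{rem}\label{rem-table}
The values of $\phi$ tabulated in \cite[Section 2.2]{SU} give the following values of $\mu(n,k)$ for $k=n,\dots,N$.
$$\begin{array}{c|l}
n=3&1,\ \mathbf{4},\ 2,\ 1\\
n=4&1,\ 11,\ 15,\ \mathbf{17},\ 9,\ 3,\ 1\\
n=5&1,\ 26,\ 69,\ 140,\ \mathbf{161},\ 127,\ 86,\ 44,\ 16,\ 4,\ 1\\
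n=6&1,\ 57,\ 252,\ 812,\ 1561,\ 2108,\ \mathbf{2358},\ 2188,\ 1640,\ 1001,\ 528,\ 240,\ 90,\ 25,\ 5,\ 1
\end{array}$$
The first row agrees with the case analysis in \cite[Section 4]{LWX}. The second shows that a $4$-torus of degree $17$ embeds minimally in $\mathbb S^{13}$.

By \eqref{eq-inv} we have $\mu\leq\phi$. The sequence $\phi(n,k)$ is symmetric under $k\mapsto N+1-k$, and it is log-concave by the Khovanskii--Teissier inequalities. Moreover $\phi(n,k)=(n-1)^{k-1}$ for $k\leq3$, while $\phi(n,4)<(n-1)^3$ \cite{SU}. Hence $D(n)<(n-1)^{\lfloor(N-1)/2\rfloor}$ for all $n\geq4$. The right side is the bound \eqref{eq-old}.
\end{rem}

\subsection{The growth of the optimal bound}
We need an auxiliary estimate for $\Phi_n=\sum_k\phi(n,k)$. Its proof starts from Brion's method \cite{Brion} of writing characteristic numbers as integrals. The integral that appears is essentially the volume of a trace-norm ball, whose leading asymptotics are found in \cite{KPT}. We estimate it directly, since we need an error of size $e^{O(n)}$.

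\begin{lemma}\label{lem-Phi}
$\Phi_n=(\pi/2)^{n^2/2}e^{O(n)}$.
\end{lemma}
\begin{proof}
\emph{Step 1: an integral formula.} Let $n\geq3$. The variety of complete quadrics has dimension $N-1$. It carries globally generated line bundles $L_1,L_{n-1}$ with $\phi(n,k)=L_1^{N-k}L_{n-1}^{k-1}$. By De Concini and Procesi \cite[Theorem 8.3]{DCP} (see \cite[Section 3]{MMMSV}), the space $H^0(L_1^a\otimes L_{n-1}^b)$ is the direct sum of the irreducible $SL_n$-modules $V_{2\nu}^*$, over the dominant weights $\nu\leq(a,0,\dots,0,-b)$. With $|\nu|_1=\sum|\nu_i|$, these are the weakly decreasing $\nu\in\ZZ^n$ satisfying $\sum\nu_i=a-b$ and $|\nu|_1\leq a+b$.

Put $\Delta(x)=\prod_{i<j}|x_i-x_j|$ and $\gamma_n=2^{\binom n2}/\prod_{i=1}^ni!$. Asymptotic Riemann--Roch and Weyl's dimension formula give
$$\sum_k\phi(n,k)\frac{a^{N-k}b^{k-1}}{(N-k)!\,(k-1)!}=\gamma_n\int_{\sum x_i=a-b,\ |x|_1\leq a+b}\Delta(x)\,dx_1\cdots dx_{n-1}.$$
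This holds for positive integers $a,b$, and hence for all $a,b>0$ by homogeneity and continuity. Set $b=1-a$ and integrate over $0<a<1$. We obtain
\begin{equation}\label{eq-int}
\Phi_n=\frac{\gamma_n}2\,N!\int_{|x|_1\leq1}\Delta\,dx=\frac{\gamma_n}2\int_{\RR^n}\Delta(x)\,e^{-|x|_1}dx .
\end{equation}

\emph{Step 2: orthogonal polynomials.} Since $e^{-|x|}\leq\sech x\leq2e^{-|x|}$, we may replace the weight by $\prod\sech x_i$, at the cost of a factor $e^{O(n)}$. Let $h_j=p_j(x)\sech x$ be orthonormal in $L^2(\RR)$, where $p_j$ is a real polynomial of degree $j$ with leading coefficient $\kappa_j>0$.

These polynomials are classically related to the Legendre polynomials. The unitary Fourier transform of $\sech x$ is $S(\xi)=\sqrt{\pi/2}\,\sech(\pi\xi/2)$. Put $u=\tanh(\pi\xi/2)$, so that $du=S^2d\xi$. Differentiating $j$ times shows that the transform of $x^j\sech x$ is $S$ times a polynomial in $u$ of degree $j$, whose leading coefficient has modulus $(\pi/2)^jj!$. Therefore $\widehat{h_j}=\ell_j(u)S$ up to a unimodular constant, where $\ell_j$ is the orthonormal Legendre polynomial on $[-1,1]$.

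The leading coefficient of $\ell_j$ is $\asymp2^j$, and $\ell_j(u)^2\leq C(1-u^2)^{-1/2}$ \cite[Theorem 7.3.3]{Szego}. Here and below $C$ denotes absolute constants. It follows that
$$\kappa_j\asymp\frac{(4/\pi)^j}{j!},\qquad\|h_j'\|_2^2=\frac4{\pi^2}\int_{-1}^1\operatorname{artanh}^2(u)\,\ell_j(u)^2du\leq C .$$
The recurrence $xh_j=\frac{\kappa_j}{\kappa_{j+1}}h_{j+1}+\frac{\kappa_{j-1}}{\kappa_j}h_{j-1}$ gives $\|xh_j\|_2\leq C(j+1)$.

Let $\Psi=\det(h_{j-1}(x_i))_{1\leq i,j\leq n}$. Then $|\Psi|=\Delta\prod_{j<n}\kappa_j\prod_i\sech x_i$, so \eqref{eq-int} becomes
$$\Phi_n=(\pi/2)^{\binom n2}\,e^{O(n)}\,\frac1{n!}\int|\Psi| .$$

\emph{Step 3: $\int|\Psi|=n!\,e^{O(n)}$.} Let $M=\big(n^{-2}\int x^2h_jh_l\big)_{0\leq j,l<n}$. This matrix is positive semidefinite, and $\tr M\leq Cn$. The Cauchy--Schwarz inequality and Andr\'eief's identity give
$$\Big(\int|\Psi|\Big)^2\leq(\pi n)^n\int\Psi^2\prod_i\Big(1+\frac{x_i^2}{n^2}\Big)=(\pi n)^n\,n!\,\det(I_n+M)\leq(n!)^2e^{Cn}.$$

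For the lower bound put $\rho=\sum_{j<n}h_j^2$. The function $\Psi^2/n!$ is a probability density whose marginals are all $\rho/n$. Hadamard's inequality gives $\Psi^2\leq\prod_i\rho(x_i)$. By Jensen's inequality for this density,
$$\log\Big(\frac1{n!}\int|\Psi|\Big)=\log\mathbb E|\Psi|^{-1}\geq-\frac12\int\rho\log\rho\geq-\frac12\int\rho^3 .$$
Finally, the Lieb--Thirring inequality \cite{LT} for orthonormal functions on $\RR$ states that $\int\rho^3\leq C\sum_{j<n}\|h_j'\|_2^2$. The right side is $O(n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-2}]
The upper bound follows from $D(n)\leq\Phi_n$ and Lemma~\ref{lem-Phi}.

For the lower bound, note that $D$ is nondecreasing. Indeed, a matrix data $\{Q,Y\}$ gives the matrix data $\{Q\oplus(1),Y\cup\{e_{n+1}\}\}$ in dimension $n+1$, with the same field.

Choose $k\geq2$ with $\phi(n,k)\geq\Phi_n/N$. In \eqref{eq-inv} the coefficient of $\mu(n-r,k)$ is at most $N^r$. Since $(n-r)^2\leq n^2-rn$, Lemma~\ref{lem-Phi} provides an absolute constant $C$ with
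$$\mu(n-r,k)\leq\Phi_{n-r}\leq\Phi_n\,e^{Cn}(2/\pi)^{rn/2}\qquad(0\leq r<n).$$
Fix $r_0$ with $e^C(2/\pi)^{r_0/2}<\frac12$. For large $n$, the terms of \eqref{eq-inv} with $r>r_0$ sum to at most $2N^{r_0+1}2^{-n}\Phi_n\leq\Phi_n/(2N)$. Each remaining term is at most $N^{r_0}D(n)$. Hence
$$D(n)\geq\frac{\Phi_n}{2(r_0+1)N^{r_0+1}},$$
and Lemma~\ref{lem-Phi} completes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AGKMS} C. Am\'endola, L. Gustafsson, K. Kohn, O. Marigliano, A. Seigal, \emph{The maximum likelihood degree of linear spaces of symmetric matrices}, arXiv:2012.00198.
\bibitem{BR} H.-C. Graf von Bothmer, K. Ranestad, \emph{A general formula for the algebraic degree in semidefinite programming}, Bull. London Math. Soc. 41 (2009).
\bibitem{Brion} M. Brion, \emph{Groupe de Picard et nombres caract\'eristiques des vari\'et\'es sph\'eriques}, Duke Math. J. 58 (1989).
\bibitem{Bryant} R. Bryant, \emph{Minimal surfaces of constant curvature in $S^n$}, Trans. Amer. Math. Soc. 290 (1985).
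\bibitem{DT} M. Dajczer, R. Tojeiro, \emph{Submanifold Theory: Beyond an Introduction}, Springer, 2019.
\bibitem{DCP} C. De Concini, C. Procesi, \emph{Complete symmetric varieties}, Lecture Notes in Math. 996, Springer, 1983.
\bibitem{DP} A. Dimca, S. Papadima, \emph{Hypersurface complements, Milnor fibers and higher homotopy groups of arrangements}, Ann. of Math. 158 (2003).
\bibitem{JKW} Y. Jiang, K. Kohn, R. Winter, \emph{Linear spaces of symmetric matrices with non-maximal maximum likelihood degree}, arXiv:2012.00145.
\bibitem{KPT} Z. Kabluchko, J. Prochno, C. Th\"ale, \emph{Intersection of unit balls in classical matrix ensembles}, arXiv:1804.03466.
\bibitem{Lang} S. Lang, \emph{Fundamentals of Diophantine Geometry}, Springer, 1983.
\bibitem{LT} E. Lieb, W. Thirring, \emph{Inequalities for the moments of the eigenvalues of the Schr\"odinger Hamiltonian and their relation to Sobolev inequalities}, in Studies in Mathematical Physics, Princeton Univ. Press, 1976.
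\bibitem{LWX1} Y. L\"u, P. Wang, Z. Xie, \emph{Classification of minimal immersions of conformally flat $3$-tori and $4$-tori into spheres by the first eigenfunctions}, Math. Ann. 390 (2024).
\bibitem{LWX} Y. L\"u, P. Wang, Z. Xie, \emph{Minimal isometric immersions of flat $n$-tori into spheres}, arXiv:2504.13064.
\bibitem{MMMSV} L. Manivel, M. Micha{\l}ek, L. Monin, T. Seynnaeve, M. Vodi\v{c}ka, \emph{Complete quadrics: Schubert calculus for Gaussian models and semidefinite programming}, arXiv:2011.08791.
\bibitem{Serre} J.-P. Serre, \emph{A Course in Arithmetic}, Springer, 1973.
\bibitem{SU} B. Sturmfels, C. Uhler, \emph{Multivariate Gaussians, semidefinite matrix completion, and convex algebraic geometry}, Ann. Inst. Statist. Math. 62 (2010); arXiv:0906.3529.
\bibitem{Szego} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., Amer. Math. Soc., 1975.
\bibitem{Tak} T. Takahashi, \emph{Minimal immersions of Riemannian manifolds}, J. Math. Soc. Japan 18 (1966).
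\end{thebibliography}
\end{document}
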